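\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cc}{\mathbb{C}_{\mathrm{cut}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TR}{\mathcal{T}(\mathbb{R})}
\newcommand{\TP}{\mathcal{T}(\mathbb{R}_+)}
\newcommand{\BO}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Infinite divisibility of nonlinear functionals of\\ Gaussian and gamma processes}
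\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A positive quadratic functional of a centered Gaussian process is a generalized gamma convolution, because it can be diagonalized. This paper determines how far the square can be deformed. We prove that $\int|X_t|^p\mu(dt)$ is infinitely divisible for every centered Gaussian process $X$ and every measure $\mu$ if and only if $2\le p\le4$, and that in this range it is a generalized gamma convolution. For $p>4$, Laplace transforms of such functionals have zeros in every sector around the positive axis. The same dichotomy holds for sums of $q$-th powers of dependent gamma convolutions, with range $1\le q\le2$. For general nonlinearities we prove a theorem of Loewner type: $\int h(Y_t)\mu(dt)$ is infinitely divisible with a completely monotone L\'evy density, for all squared Gaussian and gamma convolution processes $Y$, if and only if $h'$ is operator monotone. The positive results rest on a closure property of Thorin's class on the real line under dependent multipliers.
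\end{abstract}

\section{Introduction}
The generalized gamma convolutions (GGCs) of \citet{Thorin1977} form the smallest class of laws that contains the gamma laws and is closed under convolution and weak limits. Allowing reflections gives Thorin's class $\TR$ on the real line \citep{Thorin1978}. Much of the interest in these classes comes from their stability under nonlinear operations, which yields infinite divisibility where no L\'evy measure is in sight. \citet{Bondesson2015} proved that products of independent GGCs are GGCs. \citet{Kloster2026} characterized $\TR$ by a hyperbolic property of its characteristic functions, and deduced that it is closed under independent multipliers with hyperbolically completely monotone densities. Proofs of Bondesson's conjecture that $Y^q$ is a GGC whenever $Y$ is a GGC and $q\ge1$ have been put forward by \citet{Sjodin2026} and \citet{WangYin2026}.

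These closure theorems concern a single variable or independent ones. Many functionals of interest are instead sums of nonlinear functions of \emph{dependent} variables, the basic example being $\int|X_t|^p\mu(dt)$ for a centered Gaussian process $X$. For $p=2$ the Karhunen--Lo\`eve expansion removes the dependence. There is no such expansion for other $p$, and the process $X^2$ is itself infinitely divisible only under restrictive conditions \citep{Griffiths1984,EisenbaumKaspi2006}. The closest result that we know is due to \citet{PrivaultYang2013}. For one gamma variable $Y$ and $a,b\ge0$, they show that $aY+bY^q$ is infinitely divisible if $1\le q\le2$, and a GGC if $q=2$.

We treat arbitrary dependence within the following class.

\begin{definition}\label{def:D}
A random vector $Y$ in $[0,\infty)^n$ is a \emph{determinantal gamma vector of degree $d$} if
\begin{equation}\label{eq:det}
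\E e^{-\langle s,Y\rangle}=\prod_{j=1}^m\det\Big(I+\sum_{i=1}^n s_iA_{ij}\Big)^{-\alpha_j},\qquad s\in[0,\infty)^n,
\end{equation}
where $\alpha_j>0$, the $A_{ij}$ are real positive semidefinite matrices of order $k_j$, and $d=\sum_j\alpha_jk_j$. We write $Y\in\DD$ if $Y$ is a weak limit of such vectors. A process belongs to $\DD$ if all its finite-dimensional distributions do.
\end{definition}

With $m=1$ and $\alpha_1=1/2$ we obtain the squares of any centered Gaussian vector. With all $k_j=1$ we obtain nonnegative linear images of independent gamma variables, whose weak limits are the multivariate GGCs \citep{Bondesson2009}. We call $Y$ a \emph{chi-square vector} if $Y_i=\sum_ja_{ij}N_j^2$, a finite sum with $a_{ij}\ge0$ and independent standard Gaussian $N_j$. Chi-square vectors are multivariate GGCs, and their coordinates are squared norms of jointly Gaussian centered vectors.

Throughout, processes are jointly measurable and indexed by a $\sigma$-finite measure space $(S,\mu)$. A statement about $\int h(Y_t)\mu(dt)$ refers to those $Y$ and $\mu$ for which this integral is almost surely finite. Bondesson's class $\BO$ consists of the infinitely divisible laws on $[0,\infty)$ with a completely monotone L\'evy density. The first main result identifies the nonlinearities that always lead to this class.

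\begin{theorem}\label{thm:loewner}
Let $h:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing, and continuously differentiable on $(0,\infty)$. The following statements are equivalent.
\begin{enumerate}
\item $h'$ is operator monotone on $(0,\infty)$.
\item $\int h(Y_t)\mu(dt)\in\BO$ for every process $Y\in\DD$ and every $\mu$.
\item $\sum_ic_ih(Y_i)\in\BO$ for every chi-square vector $Y$ and all $c_i\ge0$.
\end{enumerate}
\end{theorem}

For powers, both directions can be strengthened.

\begin{theorem}\label{thm:powers}
Let $q>0$. The following statements are equivalent.
\begin{enumerate}
\item $1\le q\le2$.
\item $\int Y_t^q\mu(dt)$ is a GGC for every process $Y\in\DD$ and every $\mu$.
\item $\sum_i|X_i|^{2q}$ is infinitely divisible for every centered Gaussian vector $X$.
\item $\sum_iY_i^q$ is infinitely divisible for every chi-square vector $Y$.
\end{enumerate}
If $q>2$ and $0<\theta_0<\pi/2$, then each of the families in items 3 and 4 contains a variable whose Laplace transform has a zero in the sector $|\arg s|<\theta_0$.
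\end{theorem}

\begin{corollary}\label{cor:gauss}
For every centered Gaussian process $X$ and every $p\in[2,4]$, the variable $\int|X_t|^p\mu(dt)$ is a GGC. In particular, it is self-decomposable and unimodal. For every other $p>0$ there are $X$ and $\mu$ for which it is not infinitely divisible.
\end{corollary}

Unimodality here follows from \citet{Yamazato1978}. The power problem for dependent variables thus has a different answer from the problem for one variable: there is a threshold at $q=2$, above which even infinite divisibility is lost.

The positive results are proved by passing to the real line. In Section~\ref{sec:closure} we show that $\sum_iZ_iY_i\in\TR$ whenever $Y\in\DD$ and the $Z_i\in\TR$ are independent of each other and of $Y$. We then choose the $Z_i$ so that integrating them out produces $\sum_ih(Y_i)$. This device is classical for $h(y)=y^2$ and Gaussian $Z_i$ in the study of quartic interactions \citep[see][]{BFS1982}. For general $h$, the law of $Z_i$ will depend on the complex argument of the Laplace transform. The closure property comes from an analogue, for negative powers of determinants, of the lemma of \citet{LiebSokal1981} on zero-free functions. Its one-variable core is a Schwarz--Christoffel convexity argument, and its conclusion is of the same type as the convolution lemma of \citet{RSS1973} for starlike functions. The counterexamples for $q>2$ are hierarchical, with each level multiplying a complex argument by $1-q$.

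Section~\ref{sec:prelim} collects background, Section~\ref{sec:appl} gives applications, and Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:loewner} and~\ref{thm:powers}.

\section{Preliminaries and classes of distributions}\label{sec:prelim}
Let $\HH=\{\im z>0\}$ and $\Cc=\C\setminus(-\infty,0]$. Powers and arguments are principal. A \emph{Pick function} is holomorphic on $\HH$ and has nonnegative imaginary part there. Let $\PP$ be the set of functions that are holomorphic on $\Cc$, real on $(0,\infty)$, and Pick on $\HH$. By Loewner's theorem, these are exactly the operator monotone functions on $(0,\infty)$. Those that are nonnegative on $(0,\infty)$ are the \emph{complete Bernstein functions}, and they have the form
\begin{equation}\label{eq:cbf}
f(y)=a+by+\int_{(0,\infty)}\frac{y}{y+t}\,\nu(dt),\qquad a,b\ge0,\quad\nu\ge0;
\end{equation}
see \citet[Chapters 6 and 12]{SSV2012}.

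If $f_k\in\PP$ converge pointwise on $(0,\infty)$ to a finite limit, then they converge locally uniformly on $\Cc$ to a member of $\PP$. Indeed, every $f\in\PP$ can be written as $f(s)=f(1)+\int_{[0,\infty]}\frac{(s-1)(1+t)}{s+t}\nu(dt)$ with $\nu([0,\infty])\le2(f(2)-f(1))$, so Vitali's theorem applies.

Let $T\ge0$ have Laplace exponent $\psi(s)=-\log\E e^{-sT}$, and write $\TP$ for the class of GGCs. Then
\begin{equation}\label{eq:criteria}
T\in\BO\iff\psi\in\PP,\qquad\qquad T\in\TP\iff s\psi'(s)\in\PP;
\end{equation}
see \citet[Chapters 8 and 9]{SSV2012}. Both classes are closed under weak limits, and $\TP\subset\BO$. The Laplace transform of an infinitely divisible $T\ge0$ has no zeros in $\re s>0$.

Thorin's class $\TR$ is generated from the gamma laws and their reflections by convolution and weak limits. It consists of the laws with characteristic function
\begin{equation}\label{eq:thorin}
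\exp\Big(\ii\beta u-\frac{bu^2}{2}+\int_{\R\setminus\{0\}}\Big[\log\frac{x}{x-\ii u}-\frac{\ii ux}{1+x^2}\Big]U(dx)\Big),
\end{equation}
where $\beta\in\R$, $b\ge0$, and $U\ge0$ satisfies $\int\log(1+x^{-2})U(dx)<\infty$ \citep[Chapter 7]{Bondesson1992}. The next lemma is the usual Pick criterion, as in \citet[Theorem 7.1.2]{Bondesson1992} and \citet[Lemma 5.2]{Kloster2026}. We do not assume in advance that $e^K$ comes from a probability law.

\begin{lemma}\label{lem:pick}
Let $K$ be holomorphic on $\HH$, with $K'$ a Pick function and $K(\ii u)\to0$ as $u\downarrow0$. Then there is a law in $\TR$ whose characteristic function is $e^{K(\ii u)}$ for $u>0$.
\end{lemma}
\begin{proof}
Write $K'(\zeta)=\beta+b\zeta+\int\big(\frac1{x-\zeta}-\frac{x}{1+x^2}\big)U(dx)$ in Nevanlinna form. By Tonelli's theorem,
\[
-\re K(\ii u)=\int_0^u\im K'(\ii r)\,dr=\frac{bu^2}{2}+\frac12\int\log\Big(1+\frac{u^2}{x^2}\Big)U(dx).
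\]
This is finite, so $U(\{0\})=0$ and $U$ is admissible in \eqref{eq:thorin}. For $u>0$, the exponent in \eqref{eq:thorin} has the same derivative as $K(\ii u)$, and both tend to $0$ as $u\downarrow0$.
\end{proof}

We also use Lindel\"of's \emph{minimum principle}: a harmonic function on a sector is nonnegative if it is bounded below and has nonnegative lower limit at every boundary point other than $0$ and $\infty$.

\section{Dependent multipliers of Thorin's class}\label{sec:closure}
The aim of this section is the following closure property, together with the quantitative form in Proposition~\ref{prop:M}.

\begin{theorem}\label{thm:closure}
Let $Y\in\DD$, and let $Z_1,\dots,Z_n\in\TR$ be independent of each other and of $Y$. Then $\sum_iZ_iY_i\in\TR$.
\end{theorem}

We first show that certain oscillatory integrals become positive on a suitable contour.

\begin{lemma}\label{lem:contour}
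Let $\alpha>0$. Let $f$ and $g$ be holomorphic in a neighbourhood of $\overline\HH$ and $O(|y|^{-\alpha-1})$ as $y\to\infty$ in $\overline\HH$. Suppose that $f$ has no zeros in $\overline\HH$, that $\im(f'/f)>0$ on $\R$, and that $\im(g/f)\ge0$ on $\HH$. Then $I_f=\int_0^\infty y^{\alpha-1}f(y)dy$ and $I_g=\int_0^\infty y^{\alpha-1}g(y)dy$ satisfy $\im(I_g\overline{I_f})\ge0$.
\end{lemma}
\begin{proof}
Equip $\Delta=\overline\HH\cup\{\infty\}$ with the length metric whose line element is $d\ell=|y^{\alpha-1}f(y)|\,|dy|$. The density is continuous and positive away from $0$ and $\infty$. The radial segments from $0$ to $|y|=r$ have length $O(r^\alpha)$ for small $r$, and those from $|y|=r$ to $\infty$ have length $O(1/r)$ for large $r$. Hence the metric induces the usual topology, and $\Delta$ is a compact length space. By the Arzel\`a--Ascoli theorem there is a shortest path $\gamma$ from $0$ to $\infty$.

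Let $\Phi$ be a primitive of $y^{\alpha-1}f(y)$. Near every point of $\Delta\setminus\{0,\infty\}$, it is a conformal chart that carries $d\ell$ to the Euclidean line element. On each real half-line, $\arg\Phi'=\mathrm{const}+\arg f$ is strictly increasing. So near a real point $y_0\ne0$, the map $\Phi$ sends $\R$ to an arc that turns strictly to the left, and sends $\HH$ to the left side of this arc. Thus $y_0$ has a neighbourhood in $\Delta$ whose image is convex and has $\Phi(y_0)$ as an extreme point. If $\gamma$ passed through $y_0$, a short subarc could be replaced by a strictly shorter chord.

It follows that $\gamma$ lies in $\HH$ except for its endpoints. Therefore $\Phi\circ\gamma$ is a straight segment, that is, $y^{\alpha-1}f(y)dy=e^{\ii\varphi}d\ell$ along $\gamma$ for a constant $\varphi\in\R$. The primitives of $y^{\alpha-1}f$ and $y^{\alpha-1}g$ are continuous on $\Delta$, so $I_f$ and $I_g$ can be computed along $\gamma$, as limits over compact subarcs in $\HH$. This gives $I_f=e^{\ii\varphi}\ell(\gamma)$ and $I_g=e^{\ii\varphi}\int_\gamma(g/f)\,d\ell$, and the claim follows.
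\end{proof}

For $d>0$, let $\mathcal F_d$ be the set of holomorphic functions $F$ of $z=(z_0,\dots,z_n)\in\HH^{n+1}$ such that
\begin{equation}\label{eq:class}
|F(z)|\le(\im z_0)^{-d},\qquad\im\big(\partial_iF(z)\overline{F(z)}\big)\ge0\quad(0\le i\le n).
\end{equation}
The second condition says that $|F|$ is nonincreasing in each $\im z_i$. If $F(z)=0$, then $F$ vanishes on $z+\ii[0,\infty)^{n+1}$ and hence identically. So a nonzero member of $\mathcal F_d$ has no zeros. By Montel's theorem, $\mathcal F_d$ is closed under pointwise limits.

\begin{lemma}\label{lem:average}
Let $F\in\mathcal F_d$, $1\le k\le n$, and $Z\in\TR$. Then $G(z)=\E F(z+Ze_k)$ belongs to $\mathcal F_d$, where $e_k$ is the $k$-th coordinate vector.
\end{lemma}
\begin{proof}
The set of laws of $Z$ for which the conclusion holds for all $F\in\mathcal F_d$ is closed under convolution and weak limits. It is also closed under reflection, because $F(z)\mapsto\overline{F(-\bar z)}$ preserves $\mathcal F_d$. We may therefore assume that $Z$ is gamma distributed with shape $\alpha$ and scale $c$, and that $F$ has no zeros.

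Clearly $G$ is holomorphic and satisfies the bound in \eqref{eq:class}. Fix $z$ and $i$. For an integer $N\ge\alpha+1$, put
\[
f(y)=\Big(1+\frac{y}{N+\ii}\Big)^{-N}F(z+cye_k),\qquad g(y)=\Big(1+\frac{y}{N+\ii}\Big)^{-N}\partial_iF(z+cye_k).
\]
For $y\in\overline\HH$, the factors $F(z+cye_k)$ and $\partial_iF(z+cye_k)$ are bounded, the latter by Cauchy's estimate. Moreover,
\[
\im\frac{f'(y)}{f(y)}\ge\im\frac{-N}{y+N+\ii}>0,\qquad\im\frac{g(y)}{f(y)}\ge0.
\]
Lemma~\ref{lem:contour} gives $\im(I_g\overline{I_f})\ge0$. For $y>0$ and $N\ge N_0\ge\alpha+1$ we have $|1+y/(N+\ii)|^{-N}\le(1+y/(2N_0))^{-N_0}$. By dominated convergence, $I_f\to\Gamma(\alpha)G(z)$ and $I_g\to\Gamma(\alpha)\partial_iG(z)$ as $N\to\infty$. Hence $\im(\partial_iG\,\overline G)\ge0$ at $z$.
\end{proof}

Let $Y$ satisfy \eqref{eq:det}. For $\zeta\in\HH$ and $x\in\R^n$, set
\[
\Lambda(\zeta,x)=\prod_{j=1}^m\det\Big(I-\zeta\sum_ix_iA_{ij}\Big)^{-\alpha_j}.
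\]
Here and below, a power of a determinant means the product of the principal powers of the eigenvalues. Analytic continuation of \eqref{eq:det} gives $\Lambda(\ii u,x)=\E e^{\ii u\langle x,Y\rangle}$ for $u>0$. Since $|1-\zeta\lambda|\ge\sin(\arg\zeta)$ for real $\lambda$, we also have
\begin{equation}\label{eq:bound}
|\Lambda(\zeta,x)|\le(\sin\arg\zeta)^{-d}.
\end{equation}

\begin{proposition}\label{prop:M}
Let $Y$ be a determinantal gamma vector of degree $d$, and let $Z=(Z_1,\dots,Z_n)$ have independent coordinates in $\TR$. Then $M(\zeta)=\E\Lambda(\zeta,Z)$ has no zeros in $\HH$, and there is a positive measure $\rho$ on $\R$ of total mass $d$ such that
\begin{equation}\label{eq:rep}
\frac{M'(\zeta)}{M(\zeta)}=\int\frac{x}{1-\zeta x}\,\rho(dx).
\end{equation}
The branch of $\log M$ that tends to $0$ as $\zeta\to0$ along rays satisfies
\begin{equation}\label{eq:arg}
-d\arg\zeta\le\im\log M(\zeta)\le d(\pi-\arg\zeta).
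\end{equation}
\end{proposition}
\begin{proof}
For $z_0\in\HH$ and $z_1,\dots,z_n\in\overline\HH$, put $B_j=z_0I+\sum_iz_iA_{ij}$ and $F(z)=\prod_j(\det B_j)^{-\alpha_j}$. The Hermitian matrix $\im B_j$ is at least $(\im z_0)I$. Hence the eigenvalues of $B_j$ have imaginary part at least $\im z_0$, and $\im B_j^{-1}\le0$. With $A_{0j}=I$, we have $\partial_iF/F=-\sum_j\alpha_j\operatorname{tr}(A_{ij}B_j^{-1})$. It follows that $F\in\mathcal F_d$.

Apply Lemma~\ref{lem:average} in each of the coordinates $1,\dots,n$, and then let $z_1,\dots,z_n\to0$. By dominated convergence, $g(t)=\E F(t,Z)$ is holomorphic on $\HH$ and $|g|$ is nonincreasing in $\im t$. Moreover,
\[
t^dg(t)=M(-1/t).
\]
By \eqref{eq:bound}, $M(\zeta)\to1$ as $\zeta\to0$ in any closed subsector of $\HH$. So $g$ is not identically zero. It therefore has no zeros, and $P=g'/g$ is a Pick function.

The function $\tau\im P(\ii\tau)$ is nondecreasing in $\tau>0$, by the Nevanlinna representation. Since $\frac{d}{d\tau}\log|g(\ii\tau)|=-\im P(\ii\tau)$ and $\log|g(\ii\tau)|=-d\log\tau+o(1)$, its limit as $\tau\to\infty$ is $d$. Thus
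\[
P(t)=c-\int\frac{\rho(dx)}{t+x},\qquad c\in\R,\quad\rho(\R)=d.
\]
Next, $\frac{d}{d\tau}\arg g(\ii\tau)=\re P(\ii\tau)\to c$, while $\arg g(\ii\tau)$ converges. Hence $c=0$. With $t=-1/\zeta$ we obtain $M'(\zeta)/M(\zeta)=t^2(d/t+P(t))$, which is \eqref{eq:rep}.

Integrating along the ray from $0$ to $\zeta$ gives $\im\log M(\zeta)=-\int\arg(1-\zeta x)\rho(dx)$. Fubini's theorem applies because, for fixed $x$, the imaginary part of the integrand has constant sign along the ray. Since $\arg\zeta-\pi<\arg(1-\zeta x)<\arg\zeta$, we get \eqref{eq:arg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
If $Y$ satisfies \eqref{eq:det}, then $M(\ii u)$, $u>0$, is the characteristic function of $\sum_iZ_iY_i$. The right side of \eqref{eq:rep} is a Pick function, so Lemma~\ref{lem:pick} applies to $\log M$. The general case follows by taking weak limits.
\end{proof}

\section{Applications to functionals of Gaussian and L\'evy processes}\label{sec:appl}

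\begin{example}[$L^p$ functionals]
By Corollary~\ref{cor:gauss}, $\int_0^1|X_t|^pdt$ is a GGC for $2\le p\le4$ when $X$ is a Brownian motion, a fractional Brownian motion of any index, or a Brownian bridge. The last case is the limit law of the $L^p$ version of the Cram\'er--von Mises statistic. Theorem~\ref{thm:powers} also covers $\int\|X_t\|^p\mu(dt)$ for centered Gaussian processes in $\R^k$, and $\int_0^1V_t^qdt$ with $1\le q\le2$ when $V$ is a gamma process or an Ornstein--Uhlenbeck process driven by one. By \eqref{eq:criteria}, the Laplace transform of each of these variables extends to $\Cc$ without zeros. This is a probabilistic counterpart of the cut-plane analyticity of the energy levels of the one-dimensional quartic oscillator \citep{LMSW1969}.
\end{example}

\begin{example}[Other nonlinearities]
Theorem~\ref{thm:loewner} applies to $y-\log(1+y)$, to $y\log(1+y)$, to $(1+y)^q$ with $1\le q\le2$, and to all finite positive combinations of powers with exponents in $[1,2]$. The choice $h(y)=ay+by^q$ extends the infinite divisibility theorem of \citet{PrivaultYang2013} from one gamma variable to all additive functionals of processes in $\DD$. Operator convexity of $h$ is not sufficient: $y^2/(1+y)$ is operator convex, but its derivative has a double pole and is not in $\PP$.
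\end{example}

\begin{corollary}\label{cor:integrals}
Let $Y\in\DD$ be a c\`adl\`ag process, and let $L$ be an independent L\'evy process with $L_1\in\TR$. Then $\int_0^1Y_{t-}dL_t\in\TR$. Moreover, let $r>0$ and let $W$ be a Brownian motion. Then $\int_0^1|X_t|^rdW_t\in\TR$ for every independent centered Gaussian process $X$ with $\int_0^1|X_t|^{2r}dt<\infty$ almost surely if and only if $1\le r\le2$.
\end{corollary}
\begin{proof}
The left-point Riemann sums of the first integral lie in $\TR$ by Theorem~\ref{thm:closure}, and they converge in probability. The second integral has the law of $\sqrt V N$, where $V=\int_0^1|X_t|^{2r}dt$ and $N$ is an independent standard Gaussian variable. This law is in $\TR$ if and only if $V$ is a GGC \citep[Chapter 7]{Bondesson1992}. Now apply Theorem~\ref{thm:powers}, using step processes for the necessity.
\end{proof}

\begin{remark}
The case $n=1$ has two by-products. Theorem~\ref{thm:closure} shows that every independent GGC is a multiplier of $\TR$, which is the question of \citet{Bondesson2015} that \citet{Kloster2026} answers for hyperbolically completely monotone densities. Theorem~\ref{thm:powers} can be iterated for a single variable, and so gives another proof of the power theorem of \citet{WangYin2026}. Neither statement is used in the proofs below.
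\end{remark}

\begin{remark}
The necessity statements concern all processes at once. They do not decide whether $\int_0^1|X_t|^pdt$ is infinitely divisible for a particular process, such as Brownian motion, when $p>4$. We also do not classify the functions $h$ other than powers that always give a GGC, or that always give an infinitely divisible law.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}
We begin by reducing integrals to finite sums.

\begin{lemma}\label{lem:reduce}
Let $h\ge0$ be continuous, and let $\mathcal C$ be a class of laws that is closed under weak limits. If $\sum_ic_ih(Y_i)\in\mathcal C$ for all determinantal gamma vectors $Y$ and all $c_i\ge0$, then $\int h(Y_t)\mu(dt)\in\mathcal C$ for every process $Y\in\DD$.
\end{lemma}
\begin{proof}
By continuity of $h$, the hypothesis extends to all vectors in $\DD$. Write $\mu(dt)=v(t)\pi_0(dt)$, where $\pi_0$ is a probability measure and $0\le v<\infty$. Let $t_1,t_2,\dots$ be independent with law $\pi_0$, and independent of $Y$. By the law of large numbers, applied conditionally on $Y$,
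\[
\frac1n\sum_{i=1}^nv(t_i)h(Y_{t_i})\longrightarrow\int h(Y_t)\mu(dt)\quad\text{almost surely}.
\]
By Fubini's theorem, this convergence holds almost surely for some deterministic sequence $(t_i)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loewner}: sufficiency}
We prove that item 1 implies item 2, which in turn contains item 3. By Lemma~\ref{lem:reduce}, it suffices to consider $T=\sum_ic_ih(Y_i)$ with $Y$ determinantal of degree $d$. We may assume that $h(0)=0$. Since $h'$ has the form \eqref{eq:cbf}, the function $h$ extends holomorphically to $\Cc$ and tends to $0$ at the origin along every ray in $\Cc$.

For $w,\zeta\in\HH$ we have $\zeta/w\in\Cc$, so we can define
\[
K_w(\zeta)=w^2h(\zeta/w).
\]
By \eqref{eq:cbf},
\[
K_w'(\zeta)=wh'(\zeta/w)=aw+b\zeta+\int\Big(\frac1w+\frac t\zeta\Big)^{-1}\nu(dt),
\]
and every term has nonnegative imaginary part. By Lemma~\ref{lem:pick}, for each $w\in\HH$ there is a vector $Z^w$ with independent coordinates in $\TR$ such that $\E e^{\ii uZ_i^w}=e^{c_iK_w(\ii u)}$ for $u\ge0$. Its law is weakly continuous in $w$, by L\'evy's continuity theorem. Put
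\[
M(w,\zeta)=\E\Lambda(\zeta,Z^w).
\]
By \eqref{eq:bound}, this function is continuous on $\HH^2$ and holomorphic in $\zeta$. Taking $Z^w$ independent of $Y$ and conditioning on $Y$, we find
\begin{equation}\label{eq:cond}
M(w,\ii u)=\E\exp\Big(w^2\sum_ic_ih(\ii uY_i/w)\Big),\qquad u>0.
\end{equation}

The integrand in \eqref{eq:cond} is holomorphic in $w\in\HH$. It is bounded by $1$ in modulus, being a value of a characteristic function. Thus $M(\cdot,\ii u)$ is holomorphic. For any closed triangle in $\HH$, the integral of $M(w,\zeta)\,dw$ around its boundary is holomorphic in $\zeta$ and vanishes on the positive imaginary axis, so it vanishes for all $\zeta\in\HH$. By the theorems of Morera and Osgood, $M$ is holomorphic on $\HH^2$.

By Proposition~\ref{prop:M}, $M$ has no zeros, so it has a holomorphic logarithm on $\HH^2$. By tightness, $M(w,\ii u)\to1$ as $u\downarrow0$, locally uniformly in $w$. We can therefore choose this logarithm so that, for every $w$, it is the branch in \eqref{eq:arg}. Define $m(w)=\log M(w,w)$. Then $m$ is holomorphic on $\HH$, and
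\begin{equation}\label{eq:marg}
-d\arg w\le\im m(w)\le d(\pi-\arg w).
\end{equation}

For $w=\ii v$ with $v>0$, the right side of \eqref{eq:cond} is positive for all $u>0$. Its logarithm is thus real, and taking $u=v$ gives
\[
m(\ii v)=\log\E e^{-v^2T}.
\]
So $\psi(s)=-m(\ii\sqrt s)$ extends the Laplace exponent of $T$ holomorphically to $\Cc$.

On the first quadrant, $\im m$ is a bounded harmonic function. It vanishes on the imaginary axis, and by \eqref{eq:marg} it has nonnegative lower limit on the positive real axis. By the minimum principle, $\im m\ge0$ on the quadrant. This says that $\im\psi\le0$ on the lower half-plane. By reflection, $\psi\in\PP$, and \eqref{eq:criteria} gives $T\in\BO$. \qed

\subsection{Proof of Theorem~\ref{thm:loewner}: necessity}
Assume item 3. We may suppose that $h$ is not constant.

\medskip\noindent\emph{Step 1: a variational consequence.}
By the law of large numbers and weak closure, item 3 remains true if nonnegative constants are added to the $Y_i$. If $T\in\BO$ and $T\ge c\ge0$, then $T-c\in\BO$, since the drift of $T$ is the left endpoint of its support. Choose $b>0$ with $h'(b)>0$. As $\delta\downarrow0$,
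\[
\frac{h(b+\delta Y_0)-h(b)}{\delta h'(b)}\longrightarrow Y_0.
\]
Hence $Y_0+\sum_{i\ge1}c_ih(Y_i)\in\BO$ for every chi-square vector $(Y_0,\dots,Y_n)$.

Let $H(x,y)=a_1x+a_2y+a_3h(x+a_4y)$ with all $a_j\ge0$. Let $\xi_k,\eta_k$ be independent gamma variables with shapes $\lceil k\alpha_1\rceil,\lceil k\alpha_2\rceil$ and rates $k\lambda_1,k\lambda_2$, where the $\alpha_j$ and $\lambda_j$ are positive. Then $kH(\xi_k,\eta_k)\in\BO$. By Laplace's method, its Laplace exponent divided by $k$ converges pointwise to $\Psi(s)-\Psi(0)$, where
\begin{equation}\label{eq:var}
\Psi(s)=\min_{x,y>0}\big\{sH(x,y)+\lambda_1x-\alpha_1\log x+\lambda_2y-\alpha_2\log y\big\}.
\end{equation}
Consequently $\Psi\in\PP$. The same holds for the version with the single variable $x$.

\medskip\noindent\emph{Step 2: $h$ extends holomorphically to $\Cc$.}
Letting $\lambda_1\downarrow0$ in the one-variable version, we see that
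\[
\Psi_\varepsilon(s)=\min_{x>0}\{s(x+\varepsilon h(x))-\log x\}
\]
belongs to $\PP$ for every $\varepsilon>0$. Since $h\ge0$, we have $\Psi_\varepsilon(s)\to1+\log s$ on $(0,\infty)$ as $\varepsilon\downarrow0$. The convergence is then locally uniform on $\Cc$.

Let $x$ be a minimizer at $s>0$. The affine function of $s$ associated with $x$ touches the differentiable function $\Psi_\varepsilon$ from above. Therefore
\begin{equation}\label{eq:envelope}
\Psi_\varepsilon'(s)=x+\varepsilon h(x),\qquad\log x=s\Psi_\varepsilon'(s)-\Psi_\varepsilon(s).
\end{equation}
Put $\chi_\varepsilon(\tau)=e^{-\tau}\Psi_\varepsilon'(e^{-\tau})-\Psi_\varepsilon(e^{-\tau})$. Then $\chi_\varepsilon(\tau)\to\tau$ locally uniformly on the strip $|\im\tau|<\pi$.

Let $Q$ be an open rectangle, symmetric about $\R$, with compact closure in this strip. For small $\varepsilon$, Rouch\'e's theorem gives a holomorphic inverse $\chi_\varepsilon^{-1}$ on $Q$, which is real on $Q\cap\R$. By \eqref{eq:envelope},
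\[
h(e^\tau)=\varepsilon^{-1}\Big(\Psi_\varepsilon'\big(e^{-\chi_\varepsilon^{-1}(\tau)}\big)-e^\tau\Big),\qquad\tau\in Q\cap\R,
\]
and the right side is holomorphic on $Q$. Such rectangles exhaust the strip, so $h$ extends to $\Cc$.

\medskip\noindent\emph{Step 3: $h'$ is a Pick function.}
Suppose that it is not. By reflection, there is a point $x_*$ with $\im x_*<0$ and $h'(x_*)\in\HH$. For $a>0$, put $s_*=-1+a/x_*\in\HH$. As $a\downarrow0$, the point $-1/s_*\in\HH$ tends to $1$. Fix $a$ so small that $\arg(-1/s_*)<\arg h'(x_*)$. Then $h'(x_*)=-\beta-\lambda/s_*$ for some $\beta,\lambda>0$. The function
\[
D(s)=\lambda+s\Big(\beta+h'\Big(\frac{a}{1+s}\Big)\Big)
\]
is holomorphic on $\Cc$, positive on $(0,\infty)$, and zero at $s_*$. Choose a loop $\gamma$ in $\Cc$, based at $1$ and avoiding the zeros of $D$, such that $D\circ\gamma$ has nonzero winding number about $0$. For example, go to a small circle around $s_*$, traverse it once, and return the same way. Let $U$ be a connected neighbourhood of $\gamma$ with compact closure in $\Cc\setminus D^{-1}(0)$.

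Use \eqref{eq:var} with
\[
H(x,y)=x+\varepsilon h(x+\varepsilon y)+\varepsilon^2\beta y,\qquad(\alpha_1,\lambda_1,\alpha_2,\lambda_2)=(a,1,\varepsilon^2,\varepsilon^2\lambda).
\]
Every minimizer satisfies
\begin{equation}\label{eq:stat}
\frac ax=1+s\big(1+\varepsilon h'(x+\varepsilon y)\big),\qquad\frac1y=\lambda+s\big(\beta+h'(x+\varepsilon y)\big).
\end{equation}
At $\varepsilon=0$, this system has the solution $x_0(s)=a/(1+s)\in\Cc$, $y_0(s)=1/D(s)$. Its Jacobian in $(x,y)$ is then triangular with nonzero diagonal. By the implicit function theorem and compactness, for small $\varepsilon$ there is a unique solution $(x_\varepsilon(s),y_\varepsilon(s))$ within a fixed small distance of $(x_0(s),y_0(s))$. It is holomorphic in $s\in U$ and converges to $(x_0,y_0)$ uniformly on $U$.

For real $s$ near $1$ and small $\varepsilon$, this solution is the minimizer. Indeed, \eqref{eq:stat} and $h'\ge0$ show that any minimizer has $x\le a$ and $y\le1/\lambda$. Comparison with the point $(1,1)$ bounds $-a\log x$ from above, uniformly in small $\varepsilon$. So $x+\varepsilon y$ stays in a compact subset of $(0,\infty)$, and \eqref{eq:stat} forces the minimizers to converge uniformly to $(x_0,y_0)$.

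Insert the minimizer in \eqref{eq:var} and differentiate. By the identity theorem,
\[
\Psi'=\frac{d}{ds}\big(sH(x_\varepsilon,y_\varepsilon)+x_\varepsilon+\varepsilon^2\lambda y_\varepsilon\big)-a\frac{x_\varepsilon'}{x_\varepsilon}-\varepsilon^2\frac{y_\varepsilon'}{y_\varepsilon}\qquad\text{on }U.
\]
Now integrate along $\gamma$. The left side gives $0$, because $\Psi$ is holomorphic on $\Cc$. So does the first term on the right. So does the second, because $x_\varepsilon\circ\gamma$ is uniformly close to a loop in $\Cc$. But $y_\varepsilon\circ\gamma$ has the same nonzero winding number as $(1/D)\circ\gamma$. This is a contradiction. Hence $h'\in\PP$, which is item 1. \qed

\subsection{Proof of Theorem~\ref{thm:powers}: sufficiency}
We prove that item 1 implies item 2. By Lemma~\ref{lem:reduce}, it suffices to consider $T=\sum_ic_iY_i^q$ with $Y$ determinantal of degree $d$. For $q=1$, formula \eqref{eq:det} shows that $T$ has the law of a finite sum of independent gamma variables.

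Let $1<q\le2$. Since $\zeta^{q-1}$ is a Pick function, Lemma~\ref{lem:pick} provides independent $Z_i\in\TR$ with $\E e^{\ii uZ_i}=e^{c_i(\ii u)^q}$ for $u\ge0$. These are stable variables. For the function $M$ of Proposition~\ref{prop:M}, conditioning on $Y$ gives $M(\ii u)=\E e^{(\ii u)^qT}$. By the identity theorem,
\[
M(\zeta)=\E e^{\zeta^qT},\qquad\frac{\pi}{2q}<\arg\zeta<\min\Big\{\pi,\frac{3\pi}{2q}\Big\}.
\]
This sector contains the ray $\arg\zeta=\pi/q$. Hence the Laplace exponent $\psi$ of $T$ satisfies
\begin{equation}\label{eq:spsi}
s\psi'(s)=-\frac1q\,\frac{\zeta M'(\zeta)}{M(\zeta)},\qquad\zeta=e^{\ii\pi/q}s^{1/q},
\end{equation}
for $s>0$. The right side is holomorphic for $-\pi<\arg s<(q-1)\pi$, and the lower half-plane in $s$ corresponds to the sector $0<\theta<\pi/q$, where $\theta=\arg\zeta$.

On this sector, consider the harmonic function
\[
v(\zeta)=\im\frac{\zeta M'(\zeta)}{M(\zeta)}=\int\frac{x\im\zeta}{|1-\zeta x|^2}\,\rho(dx).
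\]
For $x\ge0$ the integrand is nonnegative. For $x<0$ and $r=|\zeta x|$, it equals
\[
-\frac{r\sin\theta}{1+2r\cos\theta+r^2}\ge-\frac12\tan\frac\theta2.
\]
Thus $v\ge-\frac d2\tan\frac\theta2$. As $\pi/q<\pi$, the function $v$ is bounded below on the sector, and it has nonnegative lower limit on the positive real axis. On the ray $\theta=\pi/q$ it vanishes, since the left side of \eqref{eq:spsi} is real for $s>0$. The minimum principle gives $v\ge0$.

So $s\psi'(s)$ has nonpositive imaginary part on the lower half-plane, and by reflection it belongs to $\PP$. By \eqref{eq:criteria}, $T$ is a GGC. \qed

\subsection{Proof of Theorem~\ref{thm:powers}: necessity}
Item 2 contains item 3. To pass from item 3 to item 4, write the coordinates of a chi-square vector as $Y_i=\|V_i\|^2$, with jointly Gaussian centered vectors $V_i\in\R^k$. Up to a constant factor, $\|v\|^{2q}$ is the average of $|\langle v,e\rangle|^{2q}$ over the unit sphere. Using Riemann sums, we see that every variable in item 4 is an almost sure limit of variables in item 3. Hence item 3 implies item 4. By Hurwitz's theorem, the assertion about zeros also passes from the family in item 4 to the family in item 3.

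Let $q<1$ and let $N$ be standard Gaussian. Then $-\log\mathbb P(|N|^{2q}>x)\sim x^{1/q}/2$. A nondegenerate infinitely divisible $T\ge0$ has a compound Poisson summand, so it satisfies $-\log\mathbb P(T>x)=O(x\log x)$. Thus item 4 fails.

It remains to prove the assertion about zeros for the family in item 4, since this excludes infinite divisibility when $q>2$. Fix $q>2$ and $0<\theta_0<\pi/2$, and let $\Sigma=\{s\ne0:|\arg s|<\theta_0\}$. \emph{Suppose that no variable in item 4 has a Laplace transform with a zero in $\Sigma$.}

\medskip\noindent\emph{Step 1: attainable functions.}
A \emph{rooted functional} is a finite sum
\[
T(y)=\sum_i\Big(a_iy+\sum_ja_{ij}E_j\Big)^q,\qquad y\ge0,
\]
with $a_i,a_{ij}\ge0$ and independent standard exponential variables $E_j$. An exponential variable is a multiple of a sum of two Gaussian squares, so $T(0)$ belongs to the family in item 4. The \emph{ratio}
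\[
R(s,y)=\frac{\E e^{-sT(y)}}{\E e^{-sT(0)}}
\]
is therefore holomorphic in $s\in\Sigma$. Call a holomorphic function $m$ on $\Sigma$ \emph{attainable} if there are rooted functionals $T_k$ whose ratios $R_k$ have the following two properties.
\begin{itemize}
\item[(a)] $R_k(s,y)\to e^{-m(s)y}$ locally uniformly on $\Sigma\times[0,\infty)$.
\item[(b)] For each compact $K\subset\Sigma$ there is a constant $C$ with $|R_k(s,y)|\le Ce^{Cy}$ for all $k$, $s\in K$ and $y\ge0$.
\end{itemize}
The function $0$ is attainable. Adding independent functionals and rescaling $y$ shows that the attainable functions form a convex cone. They are real on $(0,\infty)$, since $R_k>0$ there.

\medskip\noindent\emph{Step 2: adding a level.}
Let $m$ be attainable and $\lambda>0$. Put $\kappa=\lambda+m$ and
\[
J(s)=\int_0^\infty e^{-\kappa(s)x-sx^q}dx.
\]
We claim that $J$ has no zeros in $\Sigma$, and that $1/J-\kappa$ is attainable.

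Let $E$ be a new standard exponential variable. Then $\widetilde T_k(t)=T_k(E/\lambda)+(E/\lambda+t)^q$ is a rooted functional in $t$, and
\[
\E e^{-s\widetilde T_k(t)}=\lambda\,\E e^{-sT_k(0)}\,G_k(s,t),\qquad G_k(s,t)=\int_0^\infty e^{-\lambda x}R_k(s,x)e^{-s(x+t)^q}dx.
\]
On a compact set $K\subset\Sigma$, the real part of $s$ is bounded away from zero. Since $q>1$, property (b) shows that $\partial_tG_k$ is bounded on $K\times[0,\infty)$, uniformly in $k$. By (a) and dominated convergence, $G_k$ and $\partial_tG_k$ converge locally uniformly to $G$ and $\partial_tG$, where
\[
G(s,t)=\int_0^\infty e^{-\kappa(s)x-s(x+t)^q}dx.
\]
By assumption, the functions $G_k(\cdot,0)$ have no zeros in $\Sigma$. Their limit $J$ is positive on $(0,\infty)$. By Hurwitz's theorem, $J$ has no zeros in $\Sigma$. In particular, $|G_k(s,0)|$ is bounded away from zero on $K$, uniformly in $k$.

Now add $k$ independent copies of $\widetilde T_k(y/k)$. The resulting rooted functional has ratio
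\[
\Big(\frac{G_k(s,y/k)}{G_k(s,0)}\Big)^k.
\]
On $K$ this is bounded by $(1+C'y/k)^k\le e^{C'y}$ for a constant $C'$. It converges locally uniformly to $\exp(y\,\partial_tG(s,0)/J(s))$. Integration by parts gives $\partial_tG(s,0)=\kappa(s)J(s)-1$, and the claim follows.

\medskip\noindent\emph{Step 3: an entire function.}
Let
\[
\Theta(w)=\int_0^\infty e^{-wx-x^q}dx,\qquad w\in\C.
\]
For $\re w>0$, dominated convergence and integration by parts give, as $r\to\infty$,
\[
\Theta(rw)\sim\frac1{rw},\qquad1-rw\,\Theta(rw)=q\int_0^\infty x^{q-1}e^{-rwx-x^q}dx\sim\Gamma(q+1)(rw)^{-q}.
\]
Therefore
\begin{equation}\label{eq:asym}
\frac1{\Theta(rw)}-rw\sim\Gamma(q+1)(rw)^{1-q}.
\end{equation}
The function $\Theta$ is entire, of order at most $q/(q-1)<2$. If it had no zeros, Hadamard's theorem would give $\Theta(w)=e^{a+bw}$, which is incompatible with $\Theta(r)\sim1/r$. So $\Theta$ has a zero. Finally, for every $\kappa\in\C$,
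\begin{equation}\label{eq:scale}
\int_0^\infty e^{-\kappa x-sx^q}dx=s^{-1/q}\Theta(\kappa s^{-1/q}),\qquad\re s>0.
\end{equation}
This is a change of variables for $s>0$, and follows in general by analytic continuation.

\medskip\noindent\emph{Step 4: the contradiction.}
Fix $s_0=e^{\ii\theta}$ with $0<\theta<\theta_0$, and define the convex cone
\[
\mathcal W=\big\{(\lambda+m(s_0))s_0^{-1/q}:\lambda>0,\ m\text{ attainable}\big\}\subset\C.
\]
By Step 2 and \eqref{eq:scale}, $\Theta$ has no zeros in $\mathcal W$, and $1/\Theta(w)-w\in\overline{\mathcal W}$ for every $w\in\mathcal W$. Apply this to $rw$, multiply by $r^{q-1}$, and use \eqref{eq:asym}. We obtain
\begin{equation}\label{eq:map}
w\in\overline{\mathcal W},\quad\re w>0\quad\Longrightarrow\quad w^{1-q}\in\overline{\mathcal W},
\end{equation}
first for $w\in\mathcal W$ and then by continuity.

The cone $\overline{\mathcal W}$ contains $e^{-\ii\theta/q}$, and by \eqref{eq:map} it contains $e^{\ii(q-1)\theta/q}$. By convexity it contains the sector $|\arg w|<\theta/q$. If it contains the sector $|\arg w|<\omega$ with $\omega\le\pi/2$, then by \eqref{eq:map} it contains $e^{\ii\varphi}$ for all $|\varphi|<(q-1)\omega$. Since $q-1>1$, finitely many steps show that $\overline{\mathcal W}$ contains a sector of opening greater than $\pi$. Hence $\overline{\mathcal W}=\C$. A dense convex subset of $\C$ is all of $\C$, so $\mathcal W$ contains a zero of $\Theta$. This contradiction completes the proof. \qed

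\end{document}
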